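\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,textwidth=150mm,textheight=235mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

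\newlist{conditions}{enumerate}{1}
\setlist[conditions]{label=\textup{(\roman*)},leftmargin=2.8em,itemsep=3pt}

\title{Plasticity of the closed unit ball of real $C_0(L)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the metrizable locally compact spaces $L$ for which the closed unit ball of $C_0(L,\R)$ is plastic. This happens exactly when $L$ is discrete, or when $L$ is compact and every semi-open continuous surjection $L\to L$ with one-point fibres over isolated points is injective. Both conditions are sufficient without metrizability. In particular, the balls of $c_0(\Gamma)$ and $\ell_\infty(\Gamma)$ are plastic for every set $\Gamma$, while those of $C[0,1]$, $C_0(\R)$ and $c\oplus_\infty c_0$ are not. For countable compact $K$, the ball of $C(K)$ is plastic if and only if $K$ has finitely many accumulation points.
\end{abstract}

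\maketitle

\section{Introduction}

A map between metric spaces is \emph{nonexpansive} if it is $1$-Lipschitz. A metric space is \emph{plastic}, in the terminology of Naimpally, Piotrowski, and Wingler~\cite{NPW06}, if all its nonexpansive self-bijections preserve distances. Totally bounded spaces have this property~\cite{FH36,NPW06}.

Cascales, Kadets, Orihuela, and Wingler~\cite{CKOW16} proved that strictly convex Banach spaces have plastic unit balls and asked whether all Banach spaces do. Kadets and Zavarzina~\cite{KZ16} settled the case of $\ell_1$. Kurik~\cite{Kur26} showed that a nonexpansive bijection between unit balls is an isometry as soon as it maps the sphere into the sphere. Colbrook and Sadeghi~\cite{CS26} recently answered the general question in the negative. They constructed a nonexpansive bijection from the ball of $\ell_1$ onto that of $c_0$, and deduced by a shift that the ball of $c_0(\N,\ell_1)\oplus_\infty c_0$ is not plastic.

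For spaces of continuous functions, the earlier results have all been positive. Leo~\cite{Leo22} proved plasticity for $c$, and Fakhoury~\cite{Fak24} for $C(K)$ with $K$ compact, metrizable, and with finitely many accumulation points. Haller and Leo~\cite{HL26} treated $\ell_\infty$, leaving aside $\ell_\infty(\Gamma)$ for uncountable $\Gamma$. For $c_0$, Leo~\cite{Leo22} needed continuity of the inverse map. Tang~\cite[Theorem~3.5]{Tan26} removed this hypothesis, and asked for which non-compact locally compact spaces $L$ the ball of $C_0(L)$ is plastic~\cite[Remark~3.10]{Tan26}.

We answer this question, together with its compact counterpart, for all metrizable $L$, and hence for all separable spaces $C_0(L)$. Scalars are real, topological spaces are nonempty and Hausdorff, and $B(L)$ is the closed unit ball of $C_0(L)$. Call a continuous surjection $\pi\colon L\to M$ of compact spaces \emph{admissible} if it is semi-open (images of nonempty open sets have nonempty interior) and the fibre over each isolated point of $M$ is a single point. A \emph{fold} is an admissible map that is not injective; the tent map of $[0,1]$ is an example. Our main result, Theorem~\ref{thm:main}, says that for metrizable locally compact $L$,
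\[
 B(L)\text{ is plastic}\iff
 L\text{ is discrete, or $L$ is compact and there is no fold }L\to L.
\]
The implication from right to left holds without metrizability. It extends Tang's theorem to $c_0(\Gamma)$, the theorem of Haller and Leo to $\ell_\infty(\Gamma)$, and Fakhoury's theorem to non-metrizable compacta. The converse shows that Tang's theorem holds for no non-discrete, non-compact metrizable space, and that Fakhoury's is sharp among countable compacta. We do not decide the converse for non-metrizable $L$.

As in~\cite{Tan26}, a map $T$ from a subset of $B(L)$ into $B(L)$ is \emph{normalized} if
\begin{equation}\tag{N}\label{eq:N}
 \min(0,x)\le T(x)\le\max(0,x)
\end{equation}
pointwise for all $x$. In Section~2 we reduce to normalized maps and prove their rigidity on compact and on discrete spaces. The discrete case refines arguments of Leo and Tang. In Section~3 we show how to modify a suitable nonexpansive injection into a bijection. The scheme there follows Colbrook and Sadeghi~\cite{CS26}, who represent Borel sets by trees inside a face, obtain injectivity from asymptotic codes, and cover what is left over at later steps. The new points are to carry this out on faces of $B(L)$ and to find the injections from which to start. Section~4 constructs these injections, proves the classification, and gives examples.

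\section{Normalization and rigidity}

We write $\med$ for the median of three numbers, applied pointwise to functions, and $[t]_r=\med(-r,t,r)$. Maxima, minima and medians of $\lambda$-Lipschitz real functions are $\lambda$-Lipschitz. A nonexpansive surjection $F$ between unit balls fixes $0$, because every point of the target ball is within distance $1$ of $F(0)$. If $T$ is normalized, then wherever $T(a)\ne0$, the function $a$ has the sign of $T(a)$ and $\abs a\ge\abs{T(a)}$.

The first lemma reduces rigidity to preservation of supports. It replaces the orbit argument of~\cite[Lemma~3.2]{Tan26}, which depends on finite supports.

\begin{lemma}\label{lem:support}
Let $L$ be locally compact, and let $\mathcal B$ be either $B(L)$ or $\{x\in B(L):x\ge0\}$. Let $T\colon\mathcal B\to\mathcal B$ be a normalized nonexpansive surjection. If every $x\in\mathcal B$ vanishes on each open set on which $T(x)$ vanishes, then $T=\id$.
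\end{lemma}

\begin{proof}
Call $h\in[0,1)$ \emph{good} if every $a\in\mathcal B$ agrees with $T(a)$ on each open set on which $\abs{T(a)}\le h$. By hypothesis $0$ is good. We claim that for good $h$ and $r=(1+h)/2$,
\begin{equation}\label{eq:lower}
 \abs{T(x)}\ge\min(\abs x,r)\qquad(x\in\mathcal B).
\end{equation}
Fix $x$ and $s$ with $\tau=\min(\abs{x(s)},r)>0$, and let $0<\varepsilon<\tau$. Note that $\tau-h\le1-\tau$. Let $\varphi$ be the odd continuous function that equals $\min(t,h)$ on $[0,\tau-\varepsilon]$, equals $1$ on $[\tau,1]$, and is affine in between. Put $y=\varphi\circ x\in\mathcal B$ and choose $a$ with $T(a)=y$.

On $U=\{\abs x>\tau-\varepsilon\}$ the functions $x,y,a$ have the same strict sign and $\abs y\le\abs a\le1$. There we have
\[
 \abs a-\abs x\le1-\tau+\varepsilon,\qquad
 \abs x-\abs a\le\abs x-\abs y\le\max(\varepsilon,\tau-h).
\]
Thus $\abs{x-a}\le1-\tau+\varepsilon$ on $U$, hence on $\overline U$. On the open set $L\setminus\overline U$ we have $\abs y\le h$, so $a=y$ and $\abs{x-a}\le\max(0,\tau-h)\le1-\tau$. Since $\abs{y(s)}=1$, we obtain $\abs{T(x)(s)}\ge1-\norm{x-a}\ge\tau-\varepsilon$. This proves~\eqref{eq:lower}.

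By~\eqref{eq:lower} and~\eqref{eq:N}, $a=T(a)$ wherever $\abs{T(a)}<r$. So every number in $[0,r)$ is good, and therefore the good numbers have supremum $1$. Now~\eqref{eq:lower} gives $\abs{T(x)}\ge\abs x$, and~\eqref{eq:N} gives $T(x)=x$.
\end{proof}

On a compact space, the constant functions allow us to verify the support hypothesis directly.

\begin{proposition}\label{prop:rigid}
If $L$ is compact, then the identity is the only normalized nonexpansive bijection $T\colon B(L)\to B(L)$.
\end{proposition}

\begin{proof}
We have $T^{-1}(y)\ge y$ for strictly positive $y$. In particular $T(1)=1$, so $T(x)\ge1-\norm{1-x}=\min x$ for all $x$. Hence $T$ fixes the positive constants, and for $0<\beta<1$ it maps $\mathcal B_\beta=\{x\in B(L):x\ge\beta\}$ onto itself, with $\beta\le T(x)\le x$ there.

Suppose that $x\in\mathcal B_\beta$, that $T(x)=\beta$ on an open set $U$, and that $x>\beta$ somewhere in $U$. Choose a nonzero continuous $g$ vanishing off $U$ with $0\le g\le(x-\beta)/2$. Put $\gamma=(1+\beta)/2$ and $z=\gamma+g\in B(L)$. Then $\norm{z-x}\le\gamma-\beta$, so $T(z)\le\gamma$ on $U$. Off $U$ we have $T(z)\le z=\gamma$, and everywhere $T(z)\ge\min z\ge\gamma$. Thus $T(z)=\gamma=T(\gamma)$, contrary to injectivity.

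After the rescaling $x\mapsto(x-\beta)/(1-\beta)$, Lemma~\ref{lem:support} therefore shows that $T$ is the identity on $\mathcal B_\beta$. By continuity $T$ fixes all nonnegative functions, and by symmetry all nonpositive ones. If $\norm x\le\frac12$, comparison with the fixed points $x+\frac12$ and $x-\frac12$ gives $T(x)\ge x$ and $T(x)\le x$. So $T$ fixes $\frac12B(L)$ pointwise.

Finally, suppose that $T(x)=0$ on an open set $U$ and $x(s)\ne0$ for some $s\in U$. By symmetry, and after shrinking $U$, we may assume $x>0$ on $U$. Take a continuous $\chi\colon L\to[0,1]$ vanishing off $U$ with $\chi(s)=1$, and put $z=(x+\chi)/2$. Since $\norm{z-x}\le\frac12$, we have $\abs{T(z)}\le\frac12$ on $U$. Off $U$ we have $\abs{T(z)}\le\abs z\le\frac12$. Hence $T(T(z))=T(z)$, and injectivity gives $z=T(z)$. This is impossible because $z(s)>\frac12$. Lemma~\ref{lem:support} completes the proof.
\end{proof}

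Next we attach a map of the underlying compact spaces to a nonexpansive bijection, in the spirit of the Banach--Stone theorem.

\begin{proposition}\label{prop:pi}
Let $L,M$ be compact and let $F\colon B(L)\to B(M)$ be a nonexpansive bijection. There are a continuous $\varepsilon\colon L\to\{-1,1\}$ and an admissible $\pi\colon L\to M$ such that
\begin{equation}\label{eq:fibre}
 \min\Bigl(0,\min_{\pi^{-1}(s)}x\Bigr)\le F(\varepsilon x)(s)\le\max\Bigl(0,\max_{\pi^{-1}(s)}x\Bigr)\qquad(s\in M)
\end{equation}
whenever $x\in B(L)$ and the sets $\pi(\{x>0\})$ and $\pi(\{x<0\})$ are disjoint.
\end{proposition}

\begin{proof}
Let $G=F^{-1}$. For signs $\alpha,\beta\in\{-1,1\}$, say that $(t,\alpha)$ is \emph{linked} to $(s,\beta)$ if $G(y)(t)=\alpha$ for every $y\in B(M)$ that equals $\beta$ on a neighbourhood of $s$.

Suppose that some $(t,\alpha)$ is linked to no pair. By compactness of $M\times\{-1,1\}$, there are $y_1,\dots,y_n$ with $G(y_i)(t)\ne\alpha$ such that at every point of $M$ some $y_i$ equals $1$ and some $y_i$ equals $-1$. For a suitable $\delta\in(0,1]$, all the functions $\alpha G(y_i)$ are at most $1-\delta$ on a neighbourhood of $t$. Choose $z\ne0$ supported there with $0\le-\alpha z\le\delta$. Then $\norm{z-G(y_i)}\le1$, so $\norm{F(z)-y_i}\le1$ for all $i$. This forces $F(z)=0=F(0)$, a contradiction.

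Thus $(t,1)$ is linked to some $(s,\beta)$ and $(t,-1)$ to some $(s',\beta')$. No $y$ can equal both $\beta$ near $s$ and $\beta'$ near $s'$, so $s'=s$ and $\beta'=-\beta$. Put $\pi(t)=s$ and $\varepsilon(t)=\beta$. Then $\varepsilon=G(1)$ is continuous. Replacing $F$ by $x\mapsto F(\varepsilon x)$, we may assume that
\begin{equation}\label{eq:peak}
 y=\beta\in\{-1,1\}\text{ near }\pi(t)\quad\Longrightarrow\quad G(y)(t)=\beta.
\end{equation}
Given an open $W\ni\pi(t)$, choose $y$ equal to $1$ near $\pi(t)$ and to $-1$ near $M\setminus W$. Then $\{G(y)>-1\}$ is a neighbourhood of $t$ that $\pi$ maps into $W$, so $\pi$ is continuous. If $\pi(L)\ne M$, some $y\ne1$ equals $1$ near $\pi(L)$, and $G(y)=1=G(1)$. So $\pi$ is onto.

Let $x$ be as in the statement, let $m$ be the right-hand side of~\eqref{eq:fibre}, and let $\delta>0$. The compact sets $\pi(\{x\ge m+\delta\})$ and $\pi(\{x\le-\delta\})\cup\{s\}$ are disjoint. Choose $y\in B(M)$ equal to $1$ near the first and to $-1$ near the second. By~\eqref{eq:peak}, $\norm{x-G(y)}\le1+m+\delta$. Since $y(s)=-1$, it follows that $F(x)(s)\le m+\delta$. This gives the upper bound in~\eqref{eq:fibre}, and the lower bound is symmetric.

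If $x\ge0$ is nonzero and vanishes off an open set $U$, then~\eqref{eq:fibre} shows that the nonempty open set $\{F(x)\ne0\}$ lies in $\pi(U)$. So $\pi$ is semi-open. Finally, suppose the open fibre over an isolated point $s$ contains two points. It then carries two nonzero, disjointly supported functions $x_1,x_2\ge0$ in $B(L)$. By~\eqref{eq:fibre}, $(a,b)\mapsto F(ax_1+bx_2)(s)$ is a continuous injection of $[0,1]^2$ into $\R$, which is impossible.
\end{proof}

We turn to discrete spaces. The covering argument below is Leo's~\cite[Section~3]{Leo22}, and the use of two preimages and a finite cube is Tang's~\cite[Lemma~3.1]{Tan26}. Tang works at a midpoint and needs preimages of full support, which do not exist on an uncountable set. Moving from the midpoint to one third of the way removes this need.

\begin{proposition}\label{prop:discrete}
For every discrete space $\Gamma$, every nonexpansive bijection $F\colon B(\Gamma)\to B(\Gamma)$ is the restriction of a signed coordinate permutation.
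\end{proposition}

\begin{proof}
Let $e_i$ be the unit vectors and put $D(p)=\{z\in B(\Gamma):\norm{z-p}\le1\}$. If $p,q\ne0$ and $D(p)\cup D(q)=B(\Gamma)$, then $p$ and $q$ are multiples of one unit vector with opposite signs. Indeed, otherwise there are indices $k,l$ with $p_kq_l\ne0$ and a point $z$ with $z_k=-\sgn p_k$ and $z_l=-\sgn q_l$, which lies in neither set. For $t,t'\in(0,1]$ the sets $D(te_i)$ and $D(-t'e_i)$ cover $B(\Gamma)$, hence so do $D(F(te_i))$ and $D(F(-t'e_i))$. Therefore
\[
 F(te_i)=\alpha_i g_i(t)e_{\sigma(i)},\qquad \alpha_i\in\{-1,1\},\quad tg_i(t)>0\quad(0<\abs t\le1).
\]
The image of $[-e_i,e_i]$ is a neighbourhood of $0$ in its axis, so $\sigma$ is injective. If $F(a)_{\sigma(i)}=\alpha_i\beta$ with $\beta=\pm1$, then $\norm{a+t\beta e_i}>1$ for all $t\in(0,1]$, and thus $a_i=\beta$.

Fix $x\in B(\Gamma)$, $k\in\Gamma$ and $\delta>0$. Put $\xi=\alpha_ix_i$ if $k=\sigma(i)$, and $\xi=0$ if $k\notin\sigma(\Gamma)$. Choose $y\in B(\Gamma)$ with $y_k=-1$ and with $y_{\sigma(j)}=\alpha_j\sgn x_j$ whenever $\abs{x_j}\ge\delta$ and $\sigma(j)\ne k$. Then $\norm{x-F^{-1}(y)}\le1+\max(\delta,\xi)$, so $F(x)_k\le\max(\delta,\xi)$. Together with the symmetric estimate, this shows that $F(x)_k$ lies between $0$ and $\xi$. Hence $\sigma$ is onto, and $T(x)_i=\alpha_iF(x)_{\sigma(i)}$ defines a normalized nonexpansive bijection.

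By Lemma~\ref{lem:support}, it remains to exclude $x_i\ne0=T(x)_i$. In that situation put $u=T^{-1}([x/\abs{x_i}]_1)$ and $v=T^{-1}(u)$. After conjugating $T$ by a diagonal change of signs, we have $0\le x\le u\le v$ and $T(u)_i=1$. The set $S=\{j:v_j>\frac13\}$ is finite and contains $i$. Define
\[
 z_j=\min\Bigl(\frac{2x_j+v_j}{3},\frac23\Bigr)\quad(j\in S),\qquad z_j=0\quad(j\notin S),
\]
and let $J=\{j:x_j=0,\ u_j=1\}\subseteq S\setminus\{i\}$. Then
\begin{equation}\label{eq:third}
 \norm{z-x}\le\tfrac13,\qquad\norm{z-v}\le\tfrac23,\qquad\abs{z_j-u_j}<\tfrac23\quad(j\notin J).
\end{equation}
Indeed, if $j\notin S$ or $2x_j+v_j>2$, then $x_j,u_j,v_j$ are all within $\frac13$ of $z_j$. Otherwise $z_j=(2x_j+v_j)/3$ and $-\frac23(u_j-x_j)\le z_j-u_j\le\frac13$.

From~\eqref{eq:third} we get $T(z)_i\le\frac13$, and $T(z)_j\ge T(v)_j-\frac23=\frac13$ for $j\in J$. Now $T$ maps the cube $[-1,1]^S$ continuously and injectively into itself, and $z$ is an interior point. By invariance of domain~\cite[Theorem~2B.3]{Hat02}, there are points $w$ of the cube arbitrarily close to $z$ with $T(w)=T(z)-te_i$ for some $t>0$. For $w$ close enough, $\abs{w_j-u_j}\le\frac23$ for all $j\notin J$. The same bound holds for $j\in J$, since there $w_j\ge T(w)_j\ge\frac13$. Thus $T(w)_i\ge T(u)_i-\frac23=\frac13$, whereas $T(w)_i=T(z)_i-t<\frac13$.
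\end{proof}

\section{Faces and Borel sets}

We use two facts from descriptive set theory. Every Borel subset of a Polish space is a continuous bijective image of a closed subset of $\N^\N$~\cite[Theorem~13.7]{Kec95}. A continuous map between Polish spaces that is injective on a Borel set carries it to a Borel set (the Lusin--Souslin theorem~\cite[Theorem~15.1]{Kec95}). The next lemma is a version of~\cite[Lemma~2.1]{CS26} for a general convex set, with an explicit extension to the whole space.

\begin{lemma}\label{lem:tree}
Let $I$ be a closed convex subset of the unit ball of a Banach space $X$, containing a sequence $(u_k)_{k\in\N}$ with mutual distances at least $1$. Let $V$ be a nonempty closed convex set of diameter at most $2\cdot10^{-3}$ in a separable Banach space, and let $D\subseteq V$ be dense. For every Borel set $E\subseteq V$ there are a closed set $A\subseteq I$ and a $\frac12$-Lipschitz map $g\colon X\to V$ that maps $A$ bijectively onto $E$ and maps $X\setminus A$ into $\conv D$.
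\end{lemma}

\begin{proof}
For $E=\varnothing$ take $A=\varnothing$ and a constant $g$ with value in $D$. Otherwise let $f\colon Z\to E$ be a continuous bijection, with $Z\subseteq\N^\N$ closed. Put $\rho_n=10^{-n}$ and $\gamma_n=10^{-2n-3}$.

Every open cover of a closed subset of $\N^\N$ is refined by a countable partition into relatively clopen sets. So we can recursively choose a tree of finite sequences $\sigma$ of integers, nonempty closed sets $Z_\sigma$, and points $v_\sigma\in D$ as follows. We start with $Z_\varnothing=Z$, and the sets at the immediate successors of $\sigma$ partition $Z_\sigma$. If $\sigma$ has length $n\ge1$, then all elements of $Z_\sigma$ have the same first $n$ entries, and $f(Z_\sigma)$ lies within $\gamma_n$ of $v_\sigma$. Writing $\sigma^-$ for the predecessor of $\sigma$, we have $\norm{v_\sigma-v_{\sigma^-}}\le2\gamma_{n-1}$. By completeness, the infinite branches $\omega$ correspond bijectively to the points $z_\omega\in Z$, and $v_{\omega|n}\to f(z_\omega)$.

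For $\sigma=(k_1,\dots,k_n)$ in the tree, $n\ge1$, put
\[
 a_\sigma=u_1+\sum_{i=1}^n\rho_i(u_{k_i}-u_1)\in I.
\]
Let $B_\sigma$ be the open ball of radius $\rho_n/2$ about $a_\sigma$, and $B'_\sigma$ the closed ball of radius $\rho_n/4$. Nodes with the same predecessor have disjoint balls $B_\sigma$. Also $B_\sigma\subseteq B'_{\sigma^-}$ for $n\ge2$, because $2\rho_n+\rho_n/2=\rho_{n-1}/4$. Hence the balls $B_\sigma$ of each level are pairwise disjoint, and the union of the $B'_\sigma$ of each level is closed. The intersection $A$ of these unions is closed. It consists of the limits $a_\omega=\lim_n a_{\omega|n}\in I$, which are distinct for distinct branches.

Let $\varphi_\sigma(x)=\med(0,\,2-4\norm{x-a_\sigma}/\rho_n,\,1)$, which equals $1$ on $B'_\sigma$ and $0$ off $B_\sigma$, and define
\[
 g(x)=v_\varnothing+\sum_{\sigma\ne\varnothing}\varphi_\sigma(x)(v_\sigma-v_{\sigma^-}).
\]
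At each point at most one term of level $n$ is nonzero. So level $n$ contributes at most $2\cdot(4/\rho_n)\cdot2\gamma_{n-1}$ to the Lipschitz constant, and these numbers have sum less than $\frac12$. The series telescopes to give $g(a_\omega)=f(z_\omega)$. A point $x\notin A$ lies in only finitely many $B_\sigma$. Then $g(x)$ equals $v_\varnothing$, or lies on the segment $[v_{\sigma^-},v_\sigma]$ for the longest such $\sigma$.
\end{proof}

For the rest of this section $L$ and $M$ are second countable and locally compact. Let $M^*$ be $M$ if $M$ is compact, and its one-point compactification otherwise. We regard $C_0(M)$ as a subspace of $C(M^*)$.

A \emph{pattern} is a pair $(P,N)$ of disjoint compact subsets of $L$ with $P\ne\varnothing$ and $L\setminus(P\cup N)$ infinite. It determines the $1$-Lipschitz function
\[
 \mu(x)=\min\bigl(\{x(t):t\in P\}\cup\{-x(t):t\in N\}\bigr)
\]
and the subsets $O=\{\mu>0\}$, $\overline O=\{\mu\ge0\}$ and $I=\{\mu=1\}$ of $B(L)$. The face $I$ satisfies the hypothesis of Lemma~\ref{lem:tree}: take distinct $t_k\notin P\cup N$ and $u_k\in I$ with $u_k(t_k)=-1$ and $u_k(t_i)=1$ for $i<k$. Two patterns are \emph{opposed} if $P\cap N'$ or $N\cap P'$ is nonempty. In that case $\overline O\cap O'=\varnothing$.

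A sequence of opposed patterns provides room to turn an injection into a bijection.

\begin{proposition}\label{prop:fill}
Let $F_0\colon B(L)\to B(M)$ be a nonexpansive injection and let $\K\subseteq\frac12B(M)$ be compact. For $j\ge1$, let $(P_j,N_j)$ be pairwise opposed patterns, let $s_j$ be a non-isolated point of $M^*$ with an open neighbourhood $W_j$, and let
\[
 V_j=\{y\in B(M):\norm{y-y_j}\le\delta_j\},\qquad y_j\in B(M),\quad0<\delta_j\le10^{-3}.
\]
Put $X_0=B(L)\setminus\bigcup_jO_j$, and assume the following.
\begin{conditions}
 \item On each $\overline O_j$, the map $F_0$ is $\frac12$-Lipschitz and takes values in $\K$.
 \item If $x\in\overline O_j$ and $y\in V_j$, then $\norm{y-F_0(x)}\le1$, and both $\abs y$ and $\abs{y-F_0(x)}$ are at most $1-\delta_j$ on $W_j$.
 \item Every value of $F_0$ has the form $b+f$, where $f\in\K$ and $\abs{b(s_j)}=\norm b$ for all $j$.
 \item Every point of $B(M)\setminus F_0(X_0)$ belongs to $V_j$ for infinitely many $j$.
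\end{conditions}
Then there is a nonexpansive bijection $F\colon B(L)\to B(M)$ with $F=F_0$ on $X_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: auxiliary functions and codes.} Choose $w_j\in C(M^*)$ with $1-\delta_j\le w_j\le1$, equal to $1$ off $W_j$ and to $1-\delta_j$ on an open neighbourhood $W_j'\subseteq W_j$ of $s_j$. Let $f_j^-$ and $f_j^+$ be the pointwise infimum and supremum of $F_0(\overline O_j)$. They are continuous on $M^*$ because $\K$ is equicontinuous. By (ii),
\begin{equation}\label{eq:reach}
 f_j^+-w_j\le y\le f_j^-+w_j\qquad(y\in V_j).
\end{equation}
Fix a countable dense set $D_j\subseteq V_j$.

For each $j$, choose distinct points $t_{jk}\in(W'_j\cap M)\setminus\{s_j\}$ converging to $s_j$ as $k\to\infty$. Choose $\chi_{jk}\in C_0(M)$ with $0\le\chi_{jk}\le1$ and $\chi_{jk}(t_{jk})=1$, whose supports lie in $W'_j\setminus\{s_j\}$ and are pairwise disjoint for fixed $j$. Let $(\xi_k)$ be a sequence of functions on $B(L)$ that lists the constants $1$ and $-1$ and the evaluations at a countable dense subset of $L$, each infinitely often. Given numbers $0<\lambda_{jk}\le\delta_j/2$ tending to $0$ as $k\to\infty$, put
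\[
 H_j(x)=\sum_k\lambda_{jk}\xi_k(x)\chi_{jk},\qquad
 \Delta_{jk}(f)=\frac{f(t_{jk})-f(s_j)}{\lambda_{jk}},
\]
and $\mathcal L_j=\{f\in C(M^*):\lim_k\Delta_{jk}(f)=0\}$. The range of $H_j$ is relatively compact, and $\mathcal L_j$ is a Borel vector sublattice of $C(M^*)$.

Given countably many null sequences, there is a positive null sequence $(\lambda_k)$ such that each of them is $o(\lambda_k)$. We can therefore make $\mathcal L_j$ contain any countable union of equicontinuous sets. Choose the $\lambda_{jk}$ recursively in $j$ so that $\mathcal L_j$ contains $\K$, all $w_i$, $f_i^\pm$ and $D_i$ ($i\ge1$), and the ranges of $H_1,\dots,H_{j-1}$. The Borel sets
\[
 Y_j=\Bigl(B(M)\cap\bigcap_{l>j}\mathcal L_l\Bigr)\setminus\mathcal L_j
\]
are pairwise disjoint.

\emph{Step 2: one pattern.} Fix $j$ and a Borel set $E\subseteq V_j$. Let $A\subseteq I_j$ and $g$ be given by Lemma~\ref{lem:tree} for $V_j$, $D_j$ and $E$. For $x\in\overline O_j$ define
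\begin{align*}
 \Phi(x)&=\med\Bigl(\min\bigl(F_0(x),f_j^+-\mu_j(x)w_j\bigr),\ g(x),\ \max\bigl(F_0(x),f_j^-+\mu_j(x)w_j\bigr)\Bigr),\\
 F_j(x)&=\Phi(x)+\eta(x)H_j(x),\qquad\eta(x)=\min\bigl(\mu_j(x),\dist(x,A)\bigr),
\end{align*}
where $\dist(x,\varnothing)=\infty$. The function $\Phi(x)$ lies pointwise between $F_0(x)$ and $g(x)$. So $\Phi(x)\in B(M)$, and $\abs{\Phi(x)}\le1-\delta_j$ on $W'_j$. For each $s$, the function $x\mapsto\Phi(x)(s)$ is $w_j(s)$-Lipschitz, by (i) and $w_j\ge\frac12$. The term $\eta H_j$ is $\delta_j$-Lipschitz, and its values have norm at most $\delta_j$ and vanish off $W'_j$. Hence $F_j\colon\overline O_j\to B(M)$ is nonexpansive. It equals $F_0$ where $\mu_j=0$. By~\eqref{eq:reach} it equals $g$ on $A$, so it maps $A$ bijectively onto $E$.

Let $x\in O_j\setminus A$. Then $\eta(x)>0$ and $g(x)\in\conv D_j$, so $\Phi(x)$ belongs to every $\mathcal L_l$. Consequently
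\begin{equation}\label{eq:code}
 \Delta_{jk}(F_j(x))=\eta(x)\xi_k(x)+o(1)\qquad(k\to\infty).
\end{equation}
Thus $F_j(x)\in Y_j$, and $F_j(x)$ determines first $\eta(x)$ and then $x$. The sequence~\eqref{eq:code} has both a positive and a negative cluster point. This cannot happen for a function $b+f$ as in (iii), since $\Delta_{jk}(f)\to0$ and $b$ has a global extremum at $s_j$. So $F_j$ maps $O_j\setminus A$ injectively into $Y_j\setminus F_0(B(L))$.

\emph{Step 3: induction.} Let $Z_0=F_0(X_0)$, a Borel set. Given a Borel set $Z_{j-1}$, apply Step~2 to
\[
 E_j=V_j\setminus\Bigl(Z_{j-1}\cup\bigcup_{i\ge j}Y_i\Bigr),
\]
obtaining $A_j$ and $F_j$. Since $E_j\cap Y_j=\varnothing$, the map $F_j$ is injective on $O_j$. Hence $Z_j=Z_{j-1}\cup F_j(O_j)$ is Borel. Let $F=F_0$ on $X_0$ and $F=F_j$ on $O_j$.

The set $F_j(O_j)$ misses $Z_{j-1}$. For $E_j$ this holds by definition. The rest of $F_j(O_j)$ lies in $Y_j\setminus Z_0$, and $Y_j$ misses $E_i$ and $Y_i$ for $i<j$. So $F$ is injective. If $y\in B(M)\setminus Z_0$, then $y$ lies in at most one $Y_i$. By (iv) there is $j$ with $y\in V_j\setminus\bigcup_{i\ge j}Y_i$, and then $y\in Z_{j-1}\cup E_j$. So $F$ is surjective.

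Finally, $F$ is nonexpansive on $X_0$ and on each $\overline O_j$, because $\{\mu_j=0\}\subseteq X_0$. A segment that leaves $O_j$ meets $\{\mu_j=0\}$. Any segment in $B(L)$ can therefore be cut into at most three pieces, each with both endpoints in $X_0$ or in one $\overline O_j$. Hence $F$ is nonexpansive.
\end{proof}

The injections $F_0$ will be built from the following map. For nonempty $S\subseteq L$ put
\[
 \nu_S(x)=\med\bigl(\inf\nolimits_Sx,\ 0,\ \sup\nolimits_Sx\bigr).
\]
This is a $1$-Lipschitz function of $x$, and it lies between $0$ and $x(t)$ for every $t\in S$. For infinite $L$, let $(U_n)_{n\ge1}$ list without repetition the isolated singletons of $L$ and those nonempty members of a countable base that contain no isolated point. Every nonempty open set contains some $U_n$, and each $U_n$ that is not a singleton is infinite.

\begin{lemma}\label{lem:R}
Let $L$ be infinite. Let $\psi_n\in C_0(M)$ and $r_n\in M$ satisfy $0\le\psi_n\le1$, $\psi_n(r_n)=1$, and $\psi_n(r_k)=0$ for $k<n$. Then
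\[
 R(x)=\sum_{n\ge1}2^{-n-1}\nu_{U_n}(x)\psi_n
\]
is a $\frac12$-Lipschitz injection of $B(L)$ into the compact set $\K=\{\sum_n2^{-n-1}a_n\psi_n:\abs{a_n}\le1\}\subseteq\frac12B(M)$.
\end{lemma}

\begin{proof}
Only injectivity needs proof. Evaluating $R(x)$ at $r_1,r_2,\dots$ gives a triangular system that determines all $\nu_{U_n}(x)$. If $x(t)>x'(t)$, some $U_n$ satisfies $\inf_{U_n}x>\sup_{U_n}x'$, and then $\nu_{U_n}(x)>\nu_{U_n}(x')$.
\end{proof}

\section{Proof of the main results}

For compact metrizable spaces, folds are the only obstruction to rigidity, and every fold is one.

\begin{theorem}\label{thm:compact}
Let $L$ and $M$ be compact.
\begin{conditions}
 \item If there is no fold $L\to M$, then every nonexpansive bijection $F\colon B(L)\to B(M)$ satisfies $F(x)\circ\pi=\varepsilon x$ for a homeomorphism $\pi\colon L\to M$ and a continuous $\varepsilon\colon L\to\{-1,1\}$. In particular, $F$ is an isometry.
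 \item If $L$ and $M$ are metrizable and there is a fold $\pi\colon L\to M$, then some nonexpansive bijection $B(L)\to B(M)$ is not an isometry.
\end{conditions}
\end{theorem}

\begin{proof}
(i) The map $\pi$ of Proposition~\ref{prop:pi} is injective, hence a homeomorphism. By~\eqref{eq:fibre}, $x\mapsto F(\varepsilon x)\circ\pi$ is a normalized nonexpansive bijection of $B(L)$. It is the identity by Proposition~\ref{prop:rigid}.

(ii) Let $\Sigma\ne\varnothing$ be the set of points of $M$ whose fibre has more than one point, and fix $s_*\in\Sigma$. Admissibility implies that $\pi$ maps the isolated points of $L$ bijectively onto those of $M$, and that no other point is mapped to an isolated point. In particular, $\Sigma$ and $\pi^{-1}(\Sigma)$ contain no isolated points of $M$ and $L$.

\emph{The injection.} If $U_n=\{t\}$, let $r_n=\pi(t)$ and let $\psi_n$ be the indicator of $\{r_n\}$. Otherwise the interior of $\pi(U_n)$ is nonempty and has no isolated points. In that case choose $r_n$ in it, different from $s_*,r_1,\dots,r_{n-1}$, and a continuous $\psi_n\colon M\to[0,1]$ supported in it that equals $1$ at $r_n$ and vanishes at those points. Lemma~\ref{lem:R} gives $R$ and $\K$, and we have $\{\psi_n>0\}\subseteq\pi(U_n)$ and $\psi_n(s_*)=0$ for all $n$.

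Define the $1$-Lipschitz function
\[
 m(x)=\inf_{s\in\Sigma}\abs{\nu_{\pi^{-1}(s)}(x)}.
\]
If $m(x)>0$, then on each fibre over $\Sigma$ the function $x$ has constant sign and modulus at least $m(x)$. So in all cases $[x]_{m(x)}$ is constant on the fibres. It therefore equals $b(x)\circ\pi$ for some $b(x)\in B(M)$, and $\abs{b(x)}=m(x)=\norm{b(x)}$ on $\Sigma$. Put
\[
 e(x)=x-[x]_{m(x)},\qquad F_0(x)=b(x)+R(e(x)).
\]
Suppose that $\psi_n(s)>0$, and choose $t\in U_n$ with $\pi(t)=s$. Then
\begin{equation}\label{eq:median}
 b(x)(s)+\nu_{U_n}(e(x))=\med\bigl(b(x)(s),\ \nu_{U_n}(x),\ x(t)\bigr).
\end{equation}
Indeed, if $\abs{\nu_{U_n}(x)}\le m(x)$, both sides equal $b(x)(s)$. Otherwise $b(x)(s)=m(x)\sgn\nu_{U_n}(x)$, and both sides equal $\nu_{U_n}(x)$. Now $F_0(x)(s)$ is a convex combination of $b(x)(s)$ and the numbers~\eqref{eq:median}, with weights independent of $x$. So $F_0$ is a nonexpansive map into $B(M)$.

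The same two cases show that if $R(e(x))(s)\ne0$, then $b(x)(s)=m(x)\sgn R(e(x))(s)$. Therefore
\[
 m(x)=\abs{F_0(x)(s_*)},\qquad b(x)=[F_0(x)]_{m(x)}.
\]
Thus $F_0(x)$ determines $b(x)$ and $R(e(x))$, hence $x$, and $F_0$ is injective.

\emph{The patterns.} Let $\Omega$ consist of those $y\in B(M)$ with $\abs{y(s)}<1$ for some $s\in\Sigma$. By the Lindel\"of property there are $y_j\in\Omega$, $s_j\in\Sigma$ and $\delta_j\in(0,10^{-3}]$ with $\abs{y_j(s_j)}\le1-5\delta_j$ such that the balls $V_j$ cover $\Omega$. Repeat each triple infinitely often. Choose distinct $p_j,q_j\in\pi^{-1}(s_j)$, and an open $W_j\ni s_j$ on which $y_j$ and every member of $\K$ oscillate by at most $\delta_j$. Fix $s'_j\in W_j\setminus\{s_j\}$, put $W_j^0=W_j\setminus\{s'_j\}$, and set
\[
 P_j^0=\pi^{-1}\bigl(\{y_j\ge\tfrac14\}\setminus W_j^0\bigr),\qquad
 N_j^0=\pi^{-1}\bigl(\{y_j\le-\tfrac14\}\setminus W_j^0\bigr).
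\]

We enlarge these sets recursively to opposed patterns in which $p_j$ is an accumulation point of $P_j$ and $q_j$ is one of $N_j$. For each $i<j$ choose a point $t_i$ as follows. If $y_j(s_i)\le0$, take $t_i\in P_i$ so close to $p_i$ that $y_j(\pi(t_i))<\frac14$, and add it to $N_j^0$. Otherwise take $t_i\in N_i$ so close to $q_i$ that $y_j(\pi(t_i))>-\frac14$, and add it to $P_j^0$. The $t_i$ can be taken distinct from each other and from $p_j,q_j$. In $\pi^{-1}(W_j^0)$, avoiding $p_j$, $q_j$ and the $t_i$, choose three disjoint sequences of distinct points, the first two converging to $p_j$ and the third to $q_j$. Add $p_j$ and the first sequence to $P_j^0$, and add $q_j$ and the third sequence to $N_j^0$. The resulting sets $P_j,N_j$ are compact and disjoint and miss the second sequence. They form a pattern opposed to all earlier ones.

\emph{The hypotheses of Proposition~\ref{prop:fill}.} If $x\in\overline O_j$, then $x(p_j)\ge0\ge x(q_j)$, so $m(x)=0$ and $F_0(x)=R(x)$. This gives (i), and (iii) holds by construction. If $y\in B(M)\setminus\Omega$, then $y\circ\pi\in X_0$ and $m(y\circ\pi)=1$, so $F_0(y\circ\pi)=y$. This gives (iv).

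For (ii), let $x\in\overline O_j$, $y\in V_j$ and $s\notin W_j^0$. If $y_j(s)\ge\frac14$, then $x\ge0$ on $\pi^{-1}(s)$. This fibre meets every $U_n$ with $\psi_n(s)>0$, so $0\le R(x)(s)\le\frac12$, while $y(s)\ge0$. The case $y_j(s)\le-\frac14$ is symmetric. In the remaining case $\abs{y(s)}\le\frac14+\delta_j$. In all cases,
\begin{equation}\label{eq:margin}
 \abs{y(s)-R(x)(s)}\le\max\bigl(\abs{y(s)},\tfrac45\bigr)\le1.
\end{equation}
For $y=y_j$ and $s=s'_j$, this bound is at most $1-4\delta_j$. The oscillation bounds then give $\abs{y-R(x)}\le1-\delta_j$ on $W_j$ for every $y\in V_j$. Also $\abs y\le1-3\delta_j$ on $W_j$. This proves (ii).

Let $F$ be the resulting bijection. Take a nonzero $f\in B(M)$ with $f(s_*)=0$, and put $x=f\circ\pi$. Then $x\in X_0$ and $m(x)=0$, so $\norm{F(x)}=\norm{R(x)}\le\norm x/2$. Since $F(0)=0$, the map $F$ is not an isometry.
\end{proof}

When the target is not compact, the codes can be placed at infinity and no fold is needed.

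\begin{theorem}\label{thm:noncompact}
Let $L$ and $M$ be second countable and locally compact, with $L$ not discrete. Suppose that $M$ contains an infinite closed set of isolated points, or that $M=L$ is not compact. Then some nonexpansive bijection $B(L)\to B(M)$ is not an isometry.
\end{theorem}

\begin{proof}
\emph{Case 1: $M$ contains an infinite closed set $\{r_1,r_2,\dots\}$ of isolated points.} Let $\psi_n$ be the indicator of $\{r_n\}$, and fix a non-isolated point $p\in L$.

\emph{Case 2: there is no such set.} Then $M=L$, and the closure $L_0$ of the set of isolated points is compact, possibly empty. If $U_n$ is a singleton, let $\psi_n$ be its indicator. For the other $n$, choose continuous $\psi_n\colon L\to[0,1]$ with maximum $1$ and with pairwise disjoint compact supports in $L\setminus L_0$, such that each compact set meets only finitely many of these supports. Fix $p\in L\setminus L_0$.

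In both cases Lemma~\ref{lem:R} applies, and we take $F_0=R$. Let $(y_j)$ list a countable dense subset of $B(M)$, each point infinitely often. Put $\delta_j=10^{-3}$, $s_j=\infty$, and $W_j=\{s\in M^*:\abs{y_j(s)}<\frac14\}$.

For each $j$ there are disjoint compact sets $P_j^0,N_j^0\subseteq L\setminus\{p\}$ with the following property: $P_j^0$ meets $U_n$ whenever $\psi_n$ is nonzero somewhere on $\{y_j\ge\frac14\}$, and $N_j^0$ meets $U_n$ whenever $\psi_n$ is nonzero somewhere on $\{y_j\le-\frac14\}$. In Case~1 only finitely many $n$ are involved, each for one sign only, and we choose distinct points other than $p$ in the corresponding $U_n$. In Case~2 the sets $L_0\cap\{y_j\ge\frac14\}$ and $L_0\cap\{y_j\le-\frac14\}$ take care of the singletons. The finitely many other $U_n$ involved are infinite and disjoint from $L_0$, so it suffices to add finitely many points.

We now construct patterns recursively so that $p$ is an accumulation point of every $P_j$. Form $N_j$ by adding to $N_j^0$ a point of $P_i\setminus(P_j^0\cup\{p\})$ for each $i<j$. Choose two disjoint sequences of distinct points outside $P_j^0\cup N_j\cup\{p\}$ that converge to $p$. Form $P_j$ by adding $p$ and the first sequence to $P_j^0$. The pairs $(P_j,N_j)$ are pairwise opposed patterns.

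Conditions (i) and (iv) of Proposition~\ref{prop:fill} are immediate, and (iii) holds with $b=0$. For $x\in\overline O_j$ we have $0\le R(x)\le\frac12$ on $\{y_j\ge\frac14\}$ and $-\frac12\le R(x)\le0$ on $\{y_j\le-\frac14\}$. So~\eqref{eq:margin} holds for all $s\in M^*$ and $y\in V_j$, which gives (ii). Let $F$ be the resulting bijection. Every nonzero $x\in B(L)$ with $x(p)=0$ lies in $X_0$ and satisfies $\norm{F(x)}\le\norm x/2$, so $F$ is not an isometry.
\end{proof}

The classification follows by putting the cases together.

\begin{theorem}\label{thm:main}
Let $L$ be a locally compact Hausdorff space. The closed unit ball of $C_0(L,\R)$ is plastic if
\begin{conditions}
 \item $L$ is discrete, or
 \item $L$ is compact and there is no fold $L\to L$.
\end{conditions}
Conversely, if $L$ is metrizable and the ball is plastic, then \textup{(i)} or \textup{(ii)} holds.
\end{theorem}

\begin{proof}
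Sufficiency is Proposition~\ref{prop:discrete} and Theorem~\ref{thm:compact}(i). For compact metrizable $L$, necessity is Theorem~\ref{thm:compact}(ii).

Let $L$ be metrizable and neither compact nor discrete. A locally compact paracompact space is a topological sum of Lindel\"of spaces~\cite[Theorem~5.1.27]{Eng89}, and here the summands are second countable. A suitable union of countably many summands is a clopen, second countable set $L_1$ that is neither compact nor discrete. Theorem~\ref{thm:noncompact} gives a nonexpansive bijection of $B(L_1)$ that is not an isometry. Its product with the identity on the remaining summand is such a bijection of $B(L)$.
\end{proof}

For several familiar classes of spaces the criterion is easy to check.

\begin{corollary}\label{cor:classes}
The following statements hold.
\begin{conditions}
 \item The balls of $c_0(\Gamma)$ and $\ell_\infty(\Gamma)$ are plastic for every set $\Gamma$.
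 \item The ball of $C(K)$ is plastic for every compact $K$ with finitely many accumulation points.
 \item If $K$ is countable and compact with infinitely many accumulation points, then the ball of $C(K)$ is not plastic.
\end{conditions}
\end{corollary}

\begin{proof}
An admissible self-map of a compact space permutes the isolated points and maps the set of accumulation points onto itself. If the latter set is finite, the map is injective, which gives (ii). An admissible self-map of $\beta\Gamma$ is the continuous extension of a permutation of $\Gamma$, hence a homeomorphism. Since $\ell_\infty(\Gamma)=C(\beta\Gamma)$, this and Theorem~\ref{thm:main} give (i).

For (iii), choose two relatively isolated points of the derived set $K'$ and identify them. The quotient map $K\to\widetilde K$ is a fold, since the isolated points are dense in $K$ and remain isolated. It maps the nonempty second derived set $K''$ homeomorphically onto $\widetilde K''$. By the Mazurkiewicz--Sierpi\'nski theorem~\cite{MS20}, a countable compact space is determined by the index and the cardinality of its last nonempty Cantor--Bendixson derivative. Hence $\widetilde K$ is homeomorphic to $K$, and there is a fold $K\to K$.
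\end{proof}

We finish with examples. The first lists classical spaces whose balls are not plastic.

\begin{example}
The tent map $t\mapsto1-\abs{2t-1}$ of $[0,1]$ and the shift of the Cantor set $\{0,1\}^\N$ are folds. So the balls of $C[0,1]$ and $C(\{0,1\}^\N)$ are not plastic. Neither are those of $C_0(\R^n)$, $n\ge1$, since $\R^n$ is neither compact nor discrete.
\end{example}

Plasticity of the ball does not pass to finite $\ell_\infty$-sums.

\begin{example}
The balls of $c$ and $c_0$ are plastic. However, $c\oplus_\infty c_0=C_0(L)$, where $L$ is the disjoint union of $\N$ and a convergent sequence with its limit. So the ball of $c\oplus_\infty c_0$ is not plastic. Theorem~\ref{thm:noncompact} also gives non-isometric nonexpansive bijections from the balls of $c$ and of $C[0,1]$ onto the ball of $c_0$.
\end{example}

On the other hand, isolated points are not needed for plasticity.

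\begin{example}
Cook~\cite{Coo67} constructed a nondegenerate metric continuum $K$ whose only continuous self-maps are the identity and the constants. There is no fold $K\to K$, so the ball of $C(K)$ is plastic, although its only extreme points are $\pm1$.
\end{example}

\begin{remark}
Metrizability enters the constructions through the countable family $(U_n)$, the countable cover $(V_j)$, and the theory of Borel sets. We do not know whether the converse in Theorem~\ref{thm:main} holds for all locally compact Hausdorff spaces. A natural test case is $L_\infty[0,1]=C(K)$. Here $K$ is homeomorphic to the disjoint union of two copies of itself and so admits a fold, but our argument does not decide whether the ball is plastic.
\end{remark}

\end{document}
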